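\documentclass[aps,prr,onecolumn,amsmath,amssymb,a4paper]{revtex4-2}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Thermal coherence time of a mobile impurity in a Luttinger liquid beyond the linked-cluster approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an impurity with dispersion $t_ik^2$, coupled with strength $g$ to a Luttinger liquid of sound velocity $v_s$, Luttinger parameter $K$ and temperature $T$. The second-order linked-cluster approximation predicts that its Green's function decays exponentially, with a rate that diverges when the impurity moves at the speed of sound, and as $\exp(-\mathrm{const}\,t^{3/2})$ at that speed. We determine the weak-coupling form of the exact Green's function. The error bound is proved, is uniform in momentum across the sonic threshold, and holds over a number of coherence times that diverges as $g\to0$. Away from the threshold the linked-cluster rate is asymptotically exact. Near it all orders contribute equally, and we sum them. The divergence becomes a finite cusp, and the $t^{3/2}$ law gives way to an exponential with rate $1/\tau\approx1.5\,t_i^{-1/3}(g^2KT/4\pi v_s)^{2/3}$. The prefactor is $\sqrt3/2$ times the ground-state energy of a linear potential in two dimensions.
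\end{abstract}

\maketitle

\section{Introduction}

A mobile impurity in a one-dimensional (1D) quantum liquid behaves differently below and above the speed of sound. At zero temperature its Green's function decays as a power law in the subsonic, or infrared (IR), regime and exponentially in the supersonic, or quasiparticle, regime~\cite{ZCG,KSG}. Thermal phonons add a further damping in both regimes.

Gotta and Giamarchi~\cite{GG} recently computed this damping by exponentiating second-order perturbation theory. Their inverse coherence time is proportional to $g^2$ and diverges as $|k-k_c|^{-1}$ at the sonic momentum $k_c$. At $k_c$ they find a decay $\exp(-\mathrm{const}\,t^{3/2})$. The omitted orders are not estimated, so it has remained open which of these predictions are properties of the Hamiltonian.

Other methods do not settle the question. Nonlinear Luttinger-liquid theory at finite temperature treats the curvature of the impurity band as a perturbation~\cite{KPS}, which fails at $k_c$. Exact determinant formulas concern an integrable Fermi gas with equal masses~\cite{Gam}. Rigorous derivations of golden-rule behavior cover phonons in three or more dimensions~\cite{Erdos}, static random potentials~\cite{CKR,DS}, and massive bosons at zero temperature~\cite{DS2}.

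Here we solve the model of Ref.~\cite{GG} at weak coupling, keeping all orders. We prove that the linked-cluster exponential is correct outside a window $|k-k_c|\sim g^{2/3}$. Inside the window the Green's function becomes the averaged propagator in a static white-noise potential, whose large-time behavior we obtain exactly. Neither the divergent rate nor the asymptotic $t^{3/2}$ law survives.

The white-noise problem itself is classical, and Halperin derived its spectral function~\cite{Halperin}. Gu, Komorowski and Ryzhik~\cite{GKR} expressed its averaged propagator through Brownian self-intersections. The associated Edwards polymer was solved for real parameters by van der Hofstad, den Hollander and K\"onig~\cite{HHK}. We use both ideas. What we add is the controlled reduction of the quantum impurity problem at all momenta, and the analysis of the complex poles that govern its decay.

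Section~\ref{Sec:2} defines the model and outlines the method. Section~\ref{Sec:3} states the results, Sec.~\ref{Sec:4} discusses the coherence time, and Sec.~\ref{Sec:5} concludes. The proofs are in the appendices.

\section{Model and methods}\label{Sec:2}

In terms of the phonon modes $\hat c_p$, the Hamiltonian of Ref.~\cite{GG} reads
\begin{align}
\hat H&=\sum_k t_ik^2\hat d_k^\dagger\hat d_k+\sum_{p\ne0}v_s|p|\hat c_p^\dagger\hat c_p+\int dx\,\hat V(x)\hat d^\dagger(x)\hat d(x),\label{H}\\
\hat V(x)&=g\sum_{p\neq0}\sqrt{\frac{K|p|}{2\pi L}}\,e^{-\alpha|p|/2}\left(\hat c_pe^{ipx}+\mathrm{h.c.}\right),
\end{align}
where $\alpha>0$ is the cutoff and $L\to\infty$. We evaluate
\begin{equation}
G(k,t;\beta)=\mathrm{Tr}\big[e^{i\hat Ht}\hat d_ke^{-i\hat Ht}\hat d_k^\dagger\,\hat\rho_0\big],
\end{equation}
where $\hat\rho_0$ contains no impurity and a thermal bath at $\beta=1/T$. The sonic momentum is $k_c=v_s/(2t_i)$.

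At long wavelengths, the thermal phonons of each direction $\sigma=\pm$ produce a white-noise potential of strength $D$. This defines a length and a time:
\begin{equation}
D=\frac{g^2KT}{2\pi v_s},\qquad \xi=\Big(\frac{2t_i^2}{D}\Big)^{1/3},\qquad t_*=\frac{\xi^2}{t_i}.
\end{equation}
We use the dimensionless variables
\begin{equation}
s=t/t_*,\qquad \kappa_\sigma=(k-\sigma k_c)\xi,\qquad \kappa=\kappa_+,\qquad \eps=\beta v_s/\xi\propto g^{2/3},
\end{equation}
and set $U(s)=e^{it_ik^2t}G(k,t;\beta)$. With $p$ in units of $1/\xi$ and $\bar\alpha=\alpha/(\beta v_s)$, the zero-point, thermal and total spectral weights are
\begin{equation}\label{w}
w_0(p)=\frac{\eps|p|}{\pi}e^{-\bar\alpha\eps|p|},\qquad w_T(p)=\frac{w_0(p)}{e^{\eps|p|}-1},\qquad w_\sigma(p)=w_T(p)+\Theta(\sigma p)w_0(p).
\end{equation}

Throughout, $t_i,v_s,K,\alpha,T$ and an arbitrary $k_{\max}>k_c$ are fixed, $g>0$ is small, and $0\le k\le k_{\max}$. Negative momenta follow by parity. Thus $|\kappa|\le\kappa_-$, and $\kappa_-$ is of order $1/\eps$. The constants implied by $\lesssim$ and $O(\cdot)$ in our error bounds do not depend on $g$, $k$ or $t$.

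The main obstacle in 1D is that a backscattered impurity keeps meeting the phonons it has already met. We remove these returns by giving the recoil energy a small imaginary part, which absorbs the scattered wave. A scaling identity and an energy estimate show that this hardly changes $U$ (App.~\ref{App:B}). The idea is a variant of Mourre's differential inequality~\cite{Mourre}; dilations of the bath were used for static disorder in Ref.~\cite{DS}. The absorbing model is then simple enough to be solved with explicit errors (App.~\ref{App:C}).

\section{Finite-temperature Green's function}\label{Sec:3}

\subsection{The IR and quasiparticle regimes}

Define the complex golden-rule rate
\begin{equation}
\Lambda=\sum_\sigma\int dp\,\frac{w_\sigma(p)}{0^++i(p^2-2\kappa_\sigma p)} .
\end{equation}
Our first result, proved in App.~\ref{App:C1}, is that the exact Green's function obeys
\begin{equation}\label{R1}
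\big|U(s)-e^{-\Lambda s}\big|\lesssim|\kappa|^{-1/64}\qquad\text{for }|\kappa|\ge\eps^{-1/72},\quad 0\le s\le|\kappa|^{65/64}.
\end{equation}
Since $\Re\Lambda$ is of order $1/|\kappa|$, this covers a diverging number of decay times. It applies to every fixed $k\neq k_c$, and also to momenta that approach $k_c$ almost as fast as $g^{2/3}$. In physical units the rate $\Gamma_k=\Re\Lambda/t_*$ is
\begin{equation}\label{Gamma}
\Gamma_k=\frac{g^2K}{4\pi t_i}\sum_\sigma\left[\frac{1}{\beta v_s|p_\sigma|}+e^{-\alpha|p_\sigma|}\Big(\frac1{e^{\beta v_s|p_\sigma|}-1}+\Theta(\sigma p_\sigma)\Big)\right],\qquad p_\sigma=2(k-\sigma k_c).
\end{equation}
The step function describes spontaneous emission for $k>k_c$. The other terms form the thermal rate of Ref.~\cite{GG}, which is therefore asymptotically exact in this range.

\subsection{The neighborhood of $k=v_s/(2t_i)$}

Let $W_s$ be a Brownian motion of variance $2s$, let $\ell_s(x)$ be its occupation density, and put $Q_s=\int\ell_s(x)^2dx$. Define
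\begin{equation}\label{Phi}
\Phi(\kappa,s)=e^{i\kappa^2s}\,\E\exp\big[e^{-i\pi/4}(\kappa W_s-Q_s)\big].
\end{equation}
This is the averaged white-noise propagator in the form of Ref.~\cite{GKR}, with the free phase removed. Our second result, proved in App.~\ref{App:C2}, is
\begin{equation}\label{R2}
\big|U(s)-\Phi(\kappa,s)\big|\lesssim\eps^{1/36}\qquad\text{for }|\kappa|\le\eps^{-1/36},\quad 0\le s\le\eps^{-1/18}.
\end{equation}
The zero-temperature Green's function has modulus $1+O(\eps^{1/36})$ at these momenta and times. Hence $|\Phi|$ also gives the ratio $|G(k,t;\beta)/G(k,t;+\infty)|$ studied in Ref.~\cite{GG}.

In App.~\ref{App:D} we expand $\Phi$ at large times in decaying exponentials. Their exponents are $e^{-i\pi/6}Es$, where $-E$ is a zero of the Airy function or $E$ is an eigenvalue of one of the operators
\begin{equation}\label{cornell}
h_\pm=-\frac1\rho\,\partial_\rho\,\rho\,\partial_\rho+\rho\mp\frac{e^{-i\pi/6}\kappa}{\rho}\qquad\text{on }L^2(\mathbb R_+,\rho\,d\rho).
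\end{equation}
Our third result concerns the rate $\gamma(\kappa)=-\limsup_{s\to\infty}s^{-1}\log|\Phi(\kappa,s)|$. It is positive for every $\kappa$ and bounded, and
\begin{equation}\label{R3}
\gamma(\kappa)=\frac{\sqrt3}2E_0-\frac12\la\rho^{-1}\ra_0\,|\kappa|+O(\kappa^2)\quad(\kappa\to0),\qquad |\kappa|\gamma(\kappa)\to1\quad(|\kappa|\to\infty).
\end{equation}
Here $E_0$ and $\la\cdot\ra_0$ refer to the ground state of $-\nabla^2+\rho$ in the plane. They are related to the constants $a^*\approx2.19$ and $b^*\approx1.11$ of Ref.~\cite{HHK} by $E_0=2^{-1/3}a^*$ and $\la\rho^{-1}\ra_0=2^{1/3}b^*$, so that $\gamma(\kappa)\approx1.5-0.70|\kappa|$. At the threshold itself,
\begin{equation}\label{R4}
|\Phi(0,s)|=A\,e^{-\sqrt3E_0s/2}\,[1+o(1)]\qquad(s\to\infty),
\end{equation}
with $A>0$ given in Eq.~\eqref{amp}.

\subsection{A formula for all momenta}

The ranges of Eqs.~\eqref{R1} and \eqref{R2} overlap. By Eq.~\eqref{Gamma}, the factor $r_k=|\kappa|\Gamma_kt_*$ is independent of $g$, and it extends continuously through the threshold as $r_k=1+O(|k-k_c|)$. Appendix~\ref{App:C3} shows that, for some $c>0$,
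\begin{equation}\label{R5}
|G(k,t;\beta)|=\big|\Phi(\kappa,\,r_kt/t_*)\big|+O(g^c)\qquad\text{for }0\le k\le k_{\max},\quad0\le t\le g^{-c}(1+|\kappa|)t_*.
\end{equation}

\section{Discussion of the results}\label{Sec:4}

The decay rate of the leading term in Eq.~\eqref{R5} defines the inverse coherence time
\begin{equation}
\frac1{\tau(k)}=\frac{r_k\,\gamma(\kappa)}{t_*}.
\end{equation}
For $k\ne k_c$ it equals the golden-rule rate $\Gamma_k$ times the universal factor $|\kappa|\gamma(\kappa)$. This factor tends to one far from the threshold and cancels the divergence near it. What remains is a cusp-shaped local maximum of height
\begin{equation}\label{tauc}
\frac1{\tau(k_c)}=\frac{\sqrt3}2E_0\;t_i^{-1/3}\Big(\frac{g^2KT}{4\pi v_s}\Big)^{2/3}.
\end{equation}
The rate thus crosses over from $g^2T$ to $g^{4/3}T^{2/3}$ as $k\to k_c$. Its threshold value does not depend on the cutoff.

The status of the $t^{3/2}$ law is now clear. The first cumulant of Eq.~\eqref{Phi} is $\E Q_s=4s^{3/2}/(3\sqrt\pi)$. Keeping only this term gives $|\Phi(0,s)|\approx\exp[-4s^{3/2}/(3\sqrt{2\pi})]$, which is exactly the threshold formula of Ref.~\cite{GG}. The $n$th cumulant scales as $s^{3n/2}$ with no further power of $g$, so that formula is a short-time expansion. At $s=c'\log(1/g)$ with $c'$ small, Eqs.~\eqref{R2} and \eqref{R4} show that the exact $|G|$ is a power of $g$. The $t^{3/2}$ law would make it smaller than every power.

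The polymer picture gives an interpretation. A typical Brownian path has $Q_s\sim s^{3/2}$, but at long times the average is dominated by stretched paths with $Q_s\sim s$. A path can stretch in two directions, and the competition between them produces the cusp, as it does for a real tilt~\cite{HHK}.

For a Lieb--Liniger bath of mass $m_b$, density $\rho_0$ and interaction parameter $\gamma_{\rm LL}$, one has $K/v_s=m_bK^2/(\pi\rho_0)$~\cite{Caz}. Equation~\eqref{tauc} is then proportional to $K^{4/3}$. It scales as $\gamma_{\rm LL}^{-2/3}$ for weak interactions and saturates for strong ones. This estimate, like Eq.~\eqref{H}, neglects phonon dispersion and phonon--phonon interactions.

\section{Conclusion and outlook}\label{Sec:5}

We have obtained the weak-coupling Green's function of an impurity in a thermal Luttinger liquid, with a single formula and error bound for subsonic, sonic and supersonic momenta. It confirms the linked-cluster rate away from $k_c$ and replaces the threshold singularity by a finite, universal rate.

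Two limitations remain. The bounds hold for a diverging but finite number of coherence times, so we make no claim about $t\to\infty$ at fixed $g$. The error exponents are also small and have not been optimized; they establish the asymptotics but give no useful accuracy at moderate coupling. A natural next step is to include phonon nonlinearities, which let the co-moving potential evolve and should compete with the time $t_*$.

\appendix

\section{Exact representation of the Green's function}\label{App:A}

By Wick's theorem, the bath enters $G$ only through $\la\hat V(x,t)\hat V(0,0)\ra$. In scaled units this correlator is $\sum_\sigma\int dp\,w_\sigma(p)e^{ip(x-\sigma vs)}$, where $v=2k_c\xi$ is the scaled sound velocity, of order $1/\eps$.

The same correlator arises in the vacuum $\Omega$ of a Fock space with four branches of bosons. For each $\sigma$ we take a \emph{thermal} branch with $p\in\mathbb R$ and form factor $f_{T\sigma}=\sqrt{w_T}$, and a \emph{zero-point} branch with $\sigma p>0$ and form factor $\sqrt{w_0}$. A mode has momentum $p$ and energy $\sigma vp$. This is the usual splitting of a thermal field into classical noise and vacuum fluctuations~\cite{Glauber}. We write $f=f_T+f_0$ for the full form factor and $\varphi(b)=a(b)+a^\dagger(b)$.

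Let $P_\sigma$ be the total momentum of the bosons of direction $\sigma$, and let $P=P_++P_-$. Eliminating the impurity by momentum conservation~\cite{LLP} gives $U=U_0$, where
\begin{equation}\label{L}
U_\theta(s)=\la\Omega,e^{-is\cL}\Omega\ra,\qquad \cL=mP^2-2\sum_\sigma\kappa_\sigma P_\sigma+\varphi(f),\qquad m=e^{-i\theta}.
\end{equation}
The angle $0\le\theta\le1$ is the auxiliary absorption.

Since $f\in L^2$, the Dyson series converges on finite-particle vectors, uniformly in $\theta$. It defines a contraction semigroup, which is unitary for $\theta=0$. The operator $\mathcal N=1+\int(1+|p|)a_p^\dagger a_p\,dp$, summed over branches, commutes with the free part of $\cL$, and $f$ decays exponentially. Hence $\|\mathcal N^ne^{-is\cL}\Omega\|$ grows at most polynomially in $s$ for each $n$. This justifies the commutator calculations below.

We work with Laplace transforms $\widehat U(z)=i\int_0^\infty e^{izs}U(s)\,ds$ at $z=x+i\eta$, $\eta>0$. Suppose that $U$ and $V$ are characteristic functions of probability measures, as $U_0$ is. Then for $Y\ge\eta$ and $0\le s\le1/\eta$,
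\begin{equation}\label{inv}
|U(s)-V(s)|\lesssim\frac Y\eta\,\sup_{|x|\le Y}\eta\big|\widehat U(z)-\widehat V(z)\big|+\frac\eta Y+\sup_{0\le r\le1/Y}|1-V(r)| .
\end{equation}
Indeed, $\varrho_U(x)=\Im\widehat U(x+i\eta)/\pi$ is a probability density with Fourier transform $U(s)e^{-\eta|s|}$, and likewise for $V$. The left side is therefore at most $e\|\varrho_U-\varrho_V\|_1=2e\int(\varrho_V-\varrho_U)_+$. The region $|x|\le Y$ gives the first term. The truncation inequality $\int_{|x|>Y}\varrho_V\lesssim\sup_{r\le1/Y}|1-V(r)e^{-\eta r}|$ gives the others.

\section{Insensitivity of the Green's function to weak absorption}\label{App:B}

Assume $0<\theta\le1$, $\eps^2\le\eta\le1/(1+|\kappa|)$ and $|z|\le1/\eps$. Fix an arbitrarily small $\delta>0$, on which constants may depend, and set
\begin{equation}
\nu=(\eta\theta)^{-1/2},\qquad X=\frac1{(1+|\kappa|)\eta}\ge1,\qquad\mu=(\eps\theta)^{-\delta}.
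\end{equation}
We prove that
\begin{equation}\label{main}
\eta\big|\widehat U_\theta(z)-\widehat U_0(z)\big|\lesssim\theta|z|/\eta+\mu\,\theta^{1/4}X^{3/4}.
\end{equation}
The proof also applies if $f$ is set to zero on some branches.

Let $R=(\cL-z)^{-1}$, $\psi=R\Omega$ and $\chi=R^\dagger\Omega$. The identity $-\Im\la\Psi,(\cL-z)\Psi\ra=\eta\|\Psi\|^2+\sin\theta\,\|P\Psi\|^2$ and its adjoint give
\begin{equation}\label{basic}
\|R\|\le1/\eta,\qquad\|PR\|+\|RP\|\lesssim\nu .
\end{equation}
Since $f$ is real, $\chi$ is the complex conjugate of $\psi$ in the momentum representation. All bounds on $\psi$ below thus hold for $\chi$.

\subsection{Size of the thermal fields}

Call $B=\varphi(b)$ \emph{classical} if $b$ lives on one thermal branch $\sigma$ and $b(-p)=\overline{b(p)}$. Such fields commute with each other and with $\varphi(f)$, and they are Gaussian variables in the state $\Omega$. The translates $B(x)=e^{iPx}Be^{-iPx}$ and the derivative $B'=i[P,B]=\varphi(ipb)$ are again classical. With $\|b\|_\eps=\|(1+\eps|p|)b\|$, we claim that
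\begin{equation}\label{field}
\|B\psi\|\lesssim\mu\|b\|_\eps/\eta,\qquad\|BP\psi\|\lesssim\mu\|b\|_\eps\,\nu .
\end{equation}

Normalize $\|b\|_\eps=1$. For an integer $n\geq1$ and a length $d\ge1$, define $M>0$ by
\begin{equation}
M^{2n}=\int dx\,e^{-|x|/d}\big[1+B(x)^{2n}+(\eps B'(x))^{2n}\big].
\end{equation}
Gaussian moments give $\|M\Omega\|\lesssim d^{1/2n}$. The inequality $B(0)^{2n}\le\int_0^1(B^{2n}+2n|B|^{2n-1}|B'|)\,dx$ gives $|B|\lesssim\eps^{-1/2n}M$. A translation only shifts the exponential weight, so $i[P,M^2]=i[P_\sigma,M^2]$ is a function of the classical fields bounded in modulus by $M^2/d$.

The imaginary part of $\la M^2\psi,(\cL-z)\psi\ra=\la M\psi,M\Omega\ra$ now yields
\begin{equation}
\eta\|M\psi\|^2+\sin\theta\,\|MP\psi\|^2\le\|M\psi\|\|M\Omega\|+\frac1d\|M\psi\|\|MP\psi\|+\frac{|\kappa_\sigma|}d\|M\psi\|^2 .
\end{equation}
For $d=C/(\eps\eta\theta)$ with $C$ large, the last two terms are absorbed on the left. Hence $\|M\psi\|\lesssim d^{1/2n}/\eta$ and $\|MP\psi\|\lesssim d^{1/2n}\nu$. Taking $n\ge2/\delta$ proves Eq.~\eqref{field}.

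\subsection{Matrix elements of the thermal fields}

For a classical field we have three bounds:
\begin{align}
\eta|\la\chi,B\psi\ra|&\lesssim\mu\|b\|_\eps/\eta,\label{e0}\\
\eta|\la\chi,B'\psi\ra|&\lesssim\mu\nu\|b\|_\eps,\label{e1}\\
\eta|\la\chi,B'\psi\ra|&\lesssim\big(\|b\|+\mu\nu\|pb\|_\eps\big)/|\kappa_\sigma|.\label{e2}
\end{align}
The first follows directly from Eqs.~\eqref{basic} and \eqref{field}. The second uses $B'=i[P,B]$, as in Ref.~\cite{LY}. The third follows from
\begin{equation*}
i[\cL,B]=m(PB'+B'P)-2\kappa_\sigma B',\qquad\la\chi,[\cL,B]\psi\ra=\la B\Omega,\psi\ra-\la\chi,B\Omega\ra .
\end{equation*}

Let $h$ be real and even on the thermal branch $\sigma$, with $|h|\lesssim e^{-\eps|p|/4}$. If $|\kappa_\sigma|\ge1$, split $h$ at $|p|=\eta/|\kappa_\sigma|$ and $|p|=|\kappa_\sigma|$.
\begin{itemize}
\item On the low part use Eq.~\eqref{e0} with $b=h$, for which $\|b\|_\eps\lesssim(\eta/|\kappa_\sigma|)^{1/2}$.
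\item On the middle part use Eq.~\eqref{e2} with $b=h/(ip)$, for which $\|b\|\lesssim(|\kappa_\sigma|/\eta)^{1/2}$ and $\|pb\|_\eps\lesssim|\kappa_\sigma|^{1/2}$.
\item On the high part use Eq.~\eqref{e1} with $b=h/(ip)$, for which $\|b\|_\eps\lesssim|\kappa_\sigma|^{-1/2}$.
\end{itemize}
If $|\kappa_\sigma|<1$, split at $|p|=\sqrt\eta$ and use Eqs.~\eqref{e0} and \eqref{e1}. The result is
\begin{equation}\label{thermal}
\eta|\la\chi,\varphi(h)\psi\ra|\lesssim\begin{cases}\mu\nu|\kappa_\sigma|^{-1/2},&|\kappa_\sigma|\ge1,\\ \mu\nu\eta^{-1/4},&|\kappa_\sigma|<1.\end{cases}
\end{equation}
Both expressions are $\lesssim\mu(X/\theta)^{3/4}$. So far we have used only that the thermal part of $f$ is real, even and rapidly decaying.

\subsection{Energy of the zero-point branches}

Write $P_+-P_-=H+J$, where $H=\int|p|a_p^\dagger a_p\,dp\ge0$ acts on the zero-point branches and $J$ on the thermal ones. Put $\widetilde B=\varphi(f_{T+})-\varphi(f_{T-})$. Then $[J,\cL]=[P,\widetilde B]$ and $J\Omega=0$, so $J\psi=-R(P\widetilde B-\widetilde BP)\psi$. As $\|f_{T\sigma}\|_\eps\lesssim\eps^{-1/2}$, Eqs.~\eqref{basic} and \eqref{field} give
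\begin{equation}
\|J\psi\|\lesssim\mu\eps^{-1/2}\nu/\eta .
\end{equation}

Next, $\cL=mP^2-2k\xi P+v(H+J)+\varphi(f)$. Completing the square gives $\varphi(f_0)\ge-vH/2-2\||p|^{-1/2}f_0\|^2/v$, and the last norm is $O(1)$. We take the real part of $\la\psi,(\cL-z)\psi\ra=\la\psi,\Omega\ra$ and drop the positive term $\cos\theta\,\|P\psi\|^2$:
\begin{equation*}
v\la\psi,H\psi\ra\lesssim\|\psi\|\big[v\|J\psi\|+k\xi\|P\psi\|+\|\varphi(f_T)\psi\|+(1+|z|)\|\psi\|+1\big].
\end{equation*}
Therefore $\la\psi,H\psi\ra\lesssim\mu\eps^{-1/2}\nu/\eta^2$.

We apply this to $h_0=-\frac12\bar\alpha\eps|p|f_0$. The function $b=h_0/(ip)$ has $\||p|^{-1/2}b\|\lesssim\eps$ and $\|b\|\lesssim\eps^{1/2}$. We use $\varphi(h_0)=i[P,\varphi(b)]$ and the standard bound $\|\varphi(b)\psi\|\le2\||p|^{-1/2}b\|\|H^{1/2}\psi\|+\|b\|\|\psi\|$. Since $\eps\nu^2\lesssim X/\theta$,
\begin{equation}\label{vac}
\eta|\la\chi,\varphi(h_0)\psi\ra|\lesssim\mu(\eps\nu^2)^{3/4}+(\eps\nu^2)^{1/2}\lesssim\mu(X/\theta)^{3/4}.
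\end{equation}

\subsection{The scaling identity}

The dilation $b(p)\mapsto\lambda^{1/2}b(\lambda p)$ is unitary and fixes $\Omega$. Displaying the dependence on $m$ and $f$, it gives
\begin{equation}
\widehat U(z;m,f)=\lambda^{-1}\,\widehat U\big(z/\lambda;\lambda m,\lambda^{-1/2}f(\lambda\,\cdot)\big).
\end{equation}
Differentiating at $\lambda=1$ and using $m\partial_m=i\partial_\theta$, we obtain
\begin{equation}
i\partial_\theta\widehat U_\theta=\widehat U_\theta+z\la\chi,\psi\ra+\la\chi,\varphi(h)\psi\ra,\qquad h=p\,\partial_pf-f/2 .
\end{equation}
The thermal parts of $h$ satisfy the hypothesis of Eq.~\eqref{thermal}, and its zero-point part is $h_0$. Hence $\eta|\partial_\theta\widehat U_\theta|\lesssim|z|/\eta+\mu(X/\theta)^{3/4}$. This is integrable at $\theta=0$, where $\widehat U_\theta$ is continuous by the Dyson series. Integration proves Eq.~\eqref{main}.

\section{Weak-coupling form of the Green's function}\label{App:C}

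\subsection{The case $|\kappa|\ge\eps^{-1/72}$}\label{App:C1}

In this subsection $\kappa$ stands for $|\kappa|$, and integrals over $p$ include the sum over branches. Let $\omega=mp^2-2\kappa_\sigma p$, and define
\begin{equation}
u_s=f\,\frac{e^{-i\omega s}-1}{\omega},\qquad C(r)=\int dp\,f^2e^{-i\omega r},\qquad S(s)=\int_0^s(s-r)C(r)\,dr .
\end{equation}
The coherent state $\Psi_s=e^{-S(s)}e^{a^\dagger(u_s)}\Omega$ evolves under the dissipative operator $\int\omega\,a_p^\dagger a_p\,dp+\varphi(f)$. So $\|\Psi_s\|\le1$ and $\Re S\ge0$. Moreover $(\cL-i\partial_s)\Psi_s=m\,\Xi_s$, where $\Xi_s=a^\dagger(pu_s)^2\Psi_s$.

The adjoint evolution $\chi_r=e^{i(s-r)\cL^\dagger}\Omega$ satisfies $\int_0^s\|P\chi_r\|^2dr\le1/(2\sin\theta)$. Choose $p_0=(\theta s)^{-1/2}$. Duhamel's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{duh}
\big|U_\theta(s)-e^{-S(s)}\big|^2\lesssim\frac1\theta\int_0^s\la\Xi_r,(P^2+p_0^2)^{-1}\Xi_r\ra\,dr\le\frac1{2\theta p_0}\int_0^sdr\int dx\,\big|\la\Xi_r,e^{iPx}\Xi_r\ra\big| .
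\end{equation}
With $I_j(x)=\int dp\,p^j|u_r|^2e^{ipx}$, the last matrix element equals
\begin{equation*}
e^{-2\Re S+I_0}\,\big(2I_2^2+4I_2I_1^2+I_1^4\big).
\end{equation*}
The prefactor has modulus at most $\|\Psi_r\|^2\le1$.

Now $|\omega|\gtrsim\theta|p|(|p|+\kappa)$ and $|u_r|\lesssim\min(s,1/|\omega|)$. The Plancherel and Hausdorff--Young inequalities give
\begin{equation*}
\|I_2\|_2^2\lesssim\big\|p^2|u_r|^2\big\|_2^2\lesssim\theta^{-4}\kappa^{-3},\qquad\|I_1\|_4^4\lesssim\big\|p|u_r|^2\big\|_{4/3}^4\lesssim s(\theta\kappa)^{-7}.
\end{equation*}
Inserting these bounds in Eq.~\eqref{duh},
\begin{equation}\label{c1}
\big|U_\theta(s)-e^{-S(s)}\big|\lesssim\theta^{-9/4}s^{3/4}\kappa^{-3/2}+\theta^{-15/4}s^{5/4}\kappa^{-7/2}.
\end{equation}

It remains to evaluate $S$. The function $w_\sigma$ is bounded and continuous, and $w_\sigma'$ has size and total variation $O(\eps)$. Integrating by parts twice against $e^{2i\kappa_\sigma pr}$ gives $|C(r)|\lesssim\kappa^{-2}(\theta r)^{-3/2}$ for $r\ge\eps^2$. For all $r$ we have $|C(r)|\lesssim1/\eps$. With $\Lambda_\theta=\int_0^\infty C(r)\,dr$, it follows that
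\begin{equation}\label{c2}
|S(s)-\Lambda_\theta s|\le\int_0^\infty\min(r,s)|C(r)|\,dr\lesssim\kappa^{-2}\theta^{-3/2}s^{1/2}+\eps^3 .
\end{equation}
Partial fractions give
\begin{equation*}
\Lambda_\theta=\sum_\sigma\left\{\frac{\pi w_\sigma(0)}{2|\kappa_\sigma|}-\frac{i}{2\kappa_\sigma}\left[\int_{\mathbb R}\frac{w_\sigma(p)\,dp}{p-2\kappa_\sigma e^{i\theta}}-\mathrm{PV}\!\int_{\mathbb R}\frac{w_\sigma(p)\,dp}p\right]\right\}.
\end{equation*}
Here $w_\sigma$ is a fixed Lipschitz, integrable function of $\eps p$, and $\eps|\kappa_\sigma|\lesssim1$. By the Plemelj--Privalov theorem, its Cauchy transform is H\"older continuous with exponent $1/2$ up to the real axis. Hence
\begin{equation}\label{c3}
|\Lambda|\lesssim1/\kappa,\qquad|\Lambda_\theta-\Lambda|\lesssim\theta^{1/2}/\kappa .
\end{equation}

Choose $\theta=\kappa^{-1/4}$, $\eta=\kappa^{-65/64}$ and $Y=\kappa^{-63/64}$. We have $|e^{-S}-e^{-\Lambda s}|\le|S-\Lambda s|$, because both $S$ and $\Lambda s$ have nonnegative real part. For $V(s)=e^{-\Lambda s}$, the Laplace transforms of Eqs.~\eqref{c1}--\eqref{c3} give $\eta|\widehat U_\theta-\widehat V|\lesssim\kappa^{-7/64}$. Equation~\eqref{main} gives $\eta|\widehat U_\theta-\widehat U_0|\lesssim\mu\kappa^{-13/256}$.

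Since $\kappa\ge\eps^{-1/72}$, we can choose $\delta$ so that $\mu\le\kappa^{1/256}$. We also have $Y/\eta=\kappa^{1/32}$ and $|\Lambda|/Y\lesssim\kappa^{-1/64}$. Equation~\eqref{inv} then proves Eq.~\eqref{R1}.

\subsection{The case $|\kappa|\le\eps^{-1/36}$}\label{App:C2}

\emph{Removing the zero-point branches.} Let $\chi_T$ be the vector $\chi$ for the form factor $f_T$. It contains no zero-point bosons. By the resolvent identity, the values of $\widehat U_\theta$ for $f$ and $f_T$ therefore differ by $-\la a^\dagger(f_0)\chi_T,\psi\ra$. With $b=f_0/(p+i\sqrt\eta)$,
\begin{equation*}
a^\dagger(f_0)\chi_T=(P+i\sqrt\eta)a^\dagger(b)\chi_T-a^\dagger(b)P\chi_T,\qquad\|b\|^2\lesssim\eps\log(1/\eps).
\end{equation*}
On vectors without zero-point bosons, $a^\dagger(b)$ has norm $\|b\|$. By Eq.~\eqref{basic}, the change in $\eta\widehat U_\theta$ is $O(\mu\nu\eps^{1/2})$.

\emph{Changing the thermal branches.} Let $U^{(\eps)}$ denote the model that keeps only $f_{T+}$, with parameter $\eps$ and with $\kappa$ held fixed. Interpolate linearly between $f_T$ and the form factor of $U^{(\eps/2)}$. Along the path, the derivative of $\widehat U_\theta$ is $-\la\chi,\varphi(h)\psi\ra$, where $h$ is the difference of the two form factors.

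On the branch $\sigma=+$ we have $|h|\lesssim\eps|p|e^{-\eps|p|/4}$, so Eq.~\eqref{e1} applies with $\|h/p\|_\eps\lesssim\eps^{1/2}$. On the branch $\sigma=-$ we use Eq.~\eqref{thermal} with $\kappa_-\gtrsim1/\eps$. The change in $\eta\widehat U_\theta$ is again $O(\mu\nu\eps^{1/2})$.

Choose $\theta=\eps^{2/3}$, $\eta=\eps^{1/18}$ and $Y=\eps^{-1/36}$. Applying Eq.~\eqref{main} to the initial and final models gives
\begin{equation}
\eta\big|\widehat U_0-\widehat U_0^{(\eps/2)}\big|\lesssim\eps^{1/6-2\delta}\eta^{-3/4}\qquad(|x|\le Y).
\end{equation}
The same argument compares $U^{(\eps_j)}$ with $U^{(\eps_j/2)}$ for $\eps_j=2^{-j}\eps$, using $\theta=\eps_j^{2/3}$ and the same $\eta$ and $Y$. The errors form a geometric series.

We show next that $U_0^{(\eps)}(s)\to\Phi(\kappa,s)$ as $\eps\to0$, and that $|1-\Phi(\kappa,s)|\lesssim s^{3/2}$ for $s\le1$, uniformly in $\kappa$. Then $\Phi$ is a characteristic function, and $\eta|\widehat U_0-\widehat\Phi|\lesssim\eps^{1/8-2\delta}$. Since $Y/\eta=\eps^{-1/12}$, Eq.~\eqref{inv} proves Eq.~\eqref{R2}. Setting $f_T=0$ from the start, with the same units, proves the zero-temperature statement made after Eq.~\eqref{R2}.

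\emph{The white-noise limit.} Reference~\cite{GKR} proves the representation \eqref{Phi} for short times and a particular class of covariances, so we give a direct argument. In the Dyson series, each Wick contraction spans an interval $\mathcal I_j\subset[0,s]$. Put $l_j=|\mathcal I_j|$ and $\mathsf A_{jj'}=|\mathcal I_j\cap\mathcal I_{j'}|$, and let $d\mathcal I$ denote integration over all endpoints. Then
\begin{equation}
U_0^{(\eps)}(s)=\sum_n\frac{(-1)^n}{n!}\int d\mathcal I\int d^np\prod_jw_T(p_j)\,e^{2i\kappa\,l\cdot p-ip\cdot\mathsf Ap}.
\end{equation}
The matrix $\mathsf A$ is positive definite almost everywhere.

Write $w_T(p)=\int\mathcal R(x)e^{i\eps px}dx$. The function $\mathcal R$ is independent of $\eps$, bounded and $O(x^{-2})$, and its integral is $1/\pi$. The momentum integral is then a Fresnel integral, equal to
\begin{equation*}
\int d^nx\prod_j\mathcal R(x_j)\;\frac{\pi^{n/2}e^{-i\pi n/4}}{\sqrt{\det\mathsf A}}\,\exp\Big[\tfrac i4(2\kappa l+\eps x)\cdot\mathsf A^{-1}(2\kappa l+\eps x)\Big].
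\end{equation*}
Its modulus is at most $C^n(\det\mathsf A)^{-1/2}$, uniformly in $\eps$.

On the other hand, $Q_s=2\int_{0<r<r'<s}\delta(W_{r'}-W_r)\,dr\,dr'$, and the increments of $W$ over the $\mathcal I_j$ have covariance $2\mathsf A$. Therefore
\begin{equation}\label{mom}
\E\big[e^{\zeta W_s}Q_s^n\big]=e^{\zeta^2s}\int d\mathcal I\,(\pi^n\det\mathsf A)^{-1/2}e^{-\zeta^2\,l\cdot\mathsf A^{-1}l}.
\end{equation}
Both sides are entire in $\zeta$, because $0\le l\cdot\mathsf A^{-1}l\le s$. The variable $Q_s$ has the law of $s^{3/2}Q_1$, and $Q_1$ has exponential moments of all orders~\cite{Chen}.

The series is thus dominated by $\E e^{CQ_s}<\infty$, and we may let $\eps\to0$ term by term. Equation~\eqref{mom} at $\zeta=e^{-i\pi/4}\kappa$ identifies the limit with Eq.~\eqref{Phi}. The same series gives $|1-\Phi|\le\E e^{Q_s}-1\lesssim s^{3/2}$ for $s\le1$.

\subsection{Matching the two cases}\label{App:C3}

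Given a large $|\kappa|$, apply Eqs.~\eqref{R1} and \eqref{R2} to a model with $\eps=|\kappa|^{-36}$. As $|\kappa|\Re\Lambda=r_k=1+O(\eps|\kappa|)$, we find
\begin{equation}
\big||\Phi(\kappa,s)|-e^{-s/|\kappa|}\big|\lesssim|\kappa|^{-1/64}\qquad(0\le s\le|\kappa|^{65/64}).
\end{equation}
This is a property of $\Phi$ alone. Since $r_k$ is bounded, it turns Eq.~\eqref{R1} into Eq.~\eqref{R5} when $|\kappa|\ge\eps^{-1/72}$.

For smaller $|\kappa|$ we use Eq.~\eqref{R2} and $|r_k-1|s\lesssim\eps|\kappa|s$. Replacing $s$ by $r_ks$ costs only a power of $\eps$, because a characteristic function obeys $|\Phi(\kappa,s)-\Phi(\kappa,s')|^2\le2|1-\Phi(\kappa,|s-s'|)|$.

\section{Large-time behavior of the scaling function}\label{App:D}

\subsection{Laplace transform and pole expansion}

Put $q=e^{-i\pi/6}$ and
\begin{equation*}
Z(\zeta,u)=\E\,e^{\zeta W_u-Q_u}=\E\exp\big(\zeta\sqrt u\,W_1-u^{3/2}Q_1\big).
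\end{equation*}
This function is entire in $\zeta$ and $\sqrt u$, and $\Phi(\kappa,s)=e^{i\kappa^2s}Z(q\kappa,qs)$.

As in Ref.~\cite{HHK}, we use the Markov property of the occupation density. Ray's theorem~\cite{Ray} states the following for the Wiener measure integrated over the duration $u>0$. The pair $(W_u,\ell_u(W_u))$ has the law $dx\,d\rho$. Between $W_u$ and $0$, the profile $\ell_u$ is a diffusion with generator $\partial_\rho\rho\,\partial_\rho$. Beyond either endpoint it continues, independently given its value there, with generator $\rho\,\partial_\rho^2$ until it is absorbed at zero.

The weight $e^{Eu-Q_u}$ equals $\exp[-\int(\ell_u^2-E\ell_u)\,dx]$. For $E<0$, the Feynman--Kac formula assigns to each outer piece the decaying solution of $F''=(\rho-E)F$ with $F(0)=1$. It assigns to the middle piece the semigroup $e^{-|x|\cK_E}$. Explicitly,
\begin{equation}
F_E(\rho)=\frac{\mathrm{Ai}(\rho-E)}{\mathrm{Ai}(-E)},\qquad\cK_E=-\partial_\rho\rho\,\partial_\rho+\rho^2-E\rho\quad\text{on }L^2(\mathbb R_+,d\rho).
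\end{equation}
Integrating over $x$, we obtain for $E<-|\zeta|^2$
\begin{equation}\label{Zhat}
\widetilde Z(E)=\int_0^\infty e^{Eu}Z(\zeta,u)\,du=\sum_\pm\int_0^\infty F_E\,(\cK_E\mp\zeta)^{-1}F_E\,d\rho .
\end{equation}
The operator $\cK_E$ has compact resolvent and is analytic in $E$, so $\widetilde Z$ is meromorphic in the plane. For $\zeta=q\kappa$ we have $\cK_E\mp\zeta=\rho(h_\pm-E)$. Every pole is therefore a zero of $\mathrm{Ai}(-E)$ or an eigenvalue of $h_\pm$.

Integration by parts gives
\begin{equation}\label{hardy}
\int|\phi|^2d\rho\le2\Big(\int\rho|\phi|^2d\rho\int\rho|\phi'|^2d\rho\Big)^{1/2}.
\end{equation}
Fix $\zeta$ and a small angle $\delta'$, and let $|E|\to\infty$ with $|\arg E|\ge\delta'$. Equation~\eqref{hardy} gives $|\la\phi,\cK_E\phi\ra|\gtrsim|E|^{1/2}\|\phi\|^2$. The identity
\begin{equation*}
\int\big[|F_E'|^2+(\rho-E)|F_E|^2\big]d\rho=-F_E'(0)=O(|E|^{1/2})
\end{equation*}
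gives $\|F_E\|^2\lesssim|E|^{-1/2}$. Hence $\widetilde Z=O(1/|E|)$ in this region.

We may therefore bend the ends of the inversion contour onto the rays $\arg E=\pm\delta'$ and continue the integral to $u=qs$. Each half-plane $\Re(qE)\le\mathrm{const}$ contains finitely many poles. Moving the contour across them expresses $Z(q\kappa,qs)$ as a sum of nonzero polynomials in $s$ times $e^{-qEs}$, plus a remainder that decays faster. Thus
\begin{equation}
\gamma(\kappa)=\min\{\Re(qE):E\text{ is a pole of }\widetilde Z\}.
\end{equation}

\subsection{Positivity and finiteness of the rate}

An Airy pole has $E\ge2.338\ldots$, so $\Re(qE)>2$. An eigenfunction $\phi$ of $h_\pm$ is entire, and by the WKB asymptotics it decays faster than exponentially for $|\arg\rho|<\pi/3$. The rotated function $\phi(r/q)$ therefore solves
\begin{equation}\label{rot}
\big[r-i(-\nabla^2\mp\kappa/r)\big]\phi(r/q)=qE\,\phi(r/q)
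\end{equation}
in $L^2(r\,dr)$. Taking the expectation value gives $\Re(qE)=\la r\ra>0$. Hence $\gamma>0$.

At least one pole always exists. The operator $\cK_0$ is a radial quartic oscillator in the variable $\sqrt\rho$, so $\cK_0^{-1/2}(1+\rho)\cK_0^{-1/2}$ belongs to a Schatten class. Carleman's resolvent inequality~\cite{DunS} then makes Eq.~\eqref{Zhat} a quotient of entire functions of finite order. If it had no pole, it would be entire of finite order and $O(1/|E|)$ outside an arbitrarily narrow sector. The Phragm\'en--Lindel\"of theorem would force $\widetilde Z=0$, which contradicts $Z(\zeta,0)=1$.

A pole persists under a small change of $\kappa$, since a nonzero contour integral around it stays nonzero. So $\gamma$ is bounded on bounded sets.

\subsection{The case $\kappa\to0$}

At $\kappa=0$ the operators $h_\pm$ coincide and are self-adjoint. Their ground state $\phi_0>0$ is simple. A Gaussian trial function gives $E_0\le3(\pi/16)^{1/3}<2.338$, so $E_0$ lies below every Airy pole and $F_{E_0}>0$. Hence $E_0$ is the leading pole, with amplitude
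\begin{equation}\label{amp}
A=2\,\frac{\big(\int_0^\infty F_{E_0}\phi_0\,d\rho\big)^2}{\int_0^\infty\rho\,\phi_0^2\,d\rho}>0 .
\end{equation}
This proves Eq.~\eqref{R4}.

By Eq.~\eqref{hardy}, $1/\rho$ is form-bounded with relative bound zero, so analytic perturbation theory applies~\cite{Kato}. The pole splits into $E_0\mp q\kappa\la\rho^{-1}\ra_0+O(\kappa^2)$, each with amplitude close to $A/2$, while the other poles stay separated. Since $\Re q=\sqrt3/2$ and $\Re q^2=1/2$, the first part of Eq.~\eqref{R3} follows. The operator of Ref.~\cite{HHK} is $-2^{2/3}\cK_E$, written in the variables $2^{1/3}\rho$ and $2^{1/3}E$. This gives the quoted relations to $a^*$ and $b^*$.

\subsection{The case $|\kappa|\to\infty$}

Set $\rho=y/|\kappa|$ and $E=-\kappa^2\lambda^2$, with $\lambda$ near $q$. Then
\begin{equation*}
\cK_E/|\kappa|=-\partial_yy\,\partial_y+\lambda^2y+|\kappa|^{-3}y^2 .
\end{equation*}
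As $\Re\lambda^2>0$, this converges in the norm-resolvent sense to a radial harmonic oscillator. The limit has the simple eigenvalue $\lambda$ with eigenfunction $e^{-\lambda y}$. First-order perturbation theory for forms~\cite{Kato} shifts this eigenvalue by $|\kappa|^{-3}[1/(2\lambda^2)+o(1)]$, uniformly for $\lambda$ near $q$.

Setting the shifted eigenvalue equal to $q$ gives $qE=i\kappa^2+[1+o(1)]/|\kappa|$. The Airy asymptotics give $F_E\to e^{-qy}$ in $L^2(dy)$, so the residue in Eq.~\eqref{Zhat} is nonzero. The term with the other sign is regular there, since $\Re\cK_E\ge0$. Thus $\limsup|\kappa|\gamma(\kappa)\le1$, which also shows that $\gamma$ is bounded.

Conversely, suppose that along a sequence $|\kappa|\to\infty$ there are poles with $|\kappa|\Re(qE)\le1-\delta''$ for some $\delta''>0$. They must be eigenvalues of $h_\pm$. For a normalized eigenfunction with kinetic energy $\mathcal T$, Eq.~\eqref{hardy} gives
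\begin{equation*}
\Re(qE)\ge\tfrac{\sqrt3}2\big(\mathcal T+\la\rho\ra\big)-|\kappa|\sqrt{\mathcal T},
\end{equation*}
and hence $|E|\lesssim\kappa^2$.

In Eq.~\eqref{rot} put $y=|\kappa|r$. The normalized eigenfunctions then have bounded kinetic energy and $\la y\ra\le1-\delta''$. A subsequence converges in $L^2$ to a radial eigenfunction of $-\nabla^2\mp1/y$ with $\la y\ra\le1-\delta''$. The repulsive Coulomb problem has no eigenfunction. The radial eigenfunctions of the attractive one have $\la y\ra=[3(2n+1)^2+1]/4\ge1$ for $n=0,1,\dots$. This contradiction completes the proof of Eq.~\eqref{R3}.

\end{document}
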